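\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The Number of Composite Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Preon models with calculable dynamics have so far had three families because
the gauge group was chosen to give three. I show that this number can be
derived. I consider supersymmetric theories with a simple preon group which
obey the index bound for confinement, whose preons are singlets or quintets
of $SU(5)$, and whose bound states include no $15$-plet. If the preons are
chiral, such a theory has at most three families. Exactly one theory, based on
$SU(6)$, has three. It is also the only chiral one which both replicates
families and generates a cubic top coupling. Its families form a doublet and a
singlet of a $U(2)$ symmetry, under which the top and one Higgs multiplet are
neutral. I obtain its superpotential in closed form and show that the up-quark
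mass matrix is the multiplication table of an algebra attached to a composite
cubic form. A simple breaking of the $U(2)$ gives quark masses and mixings of
the right orders of magnitude.
\end{abstract}

\section{The Question of Three}

A theory of families should say why they repeat, and also why the repetition
stops at three. Of the three origins of flavor surveyed by
Peccei~\cite{Peccei}, preon dynamics gives the most explicit answer to the
first question. His example is the model of Kaplan, Lepeintre and
Schmaltz~\cite{KLS}, built from three copies of an $Sp(6)$ gauge theory with
six fundamentals $Q$ and an antisymmetric tensor $A$~\cite{CK,CSSp}. The
families are the bound states $QQ$, $QAQ$ and $QA^2Q$. Cs\'aki, Skiba and
Schmaltz~\cite{CSSp}, and later Haba~\cite{Haba}, used a single $Sp(6)$ in the
same way to make the three $10$'s of $SU(5)$.

These models do not answer the second question. With $Sp(2N)$ in place of
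$Sp(6)$ the theory confines just as well and has $N$ families. Moreover, no
gauge symmetry forbids a mass for $A$, and this mass removes the replication.

Other constructions also have an adjustable integer. Strassler, and Nelson and
Strassler~\cite{Strassler}, assign one confining $SU(2)$ to each family.
Hamada and Wang~\cite{HW} use confinement to produce mass hierarchies among a
given set of families. Arguments which count families by anomaly
matching~\cite{Bars} leave the strong dynamics unsolved. A recent and well
developed example is the chiral $SU(15)$ model of Dobrescu and
collaborators~\cite{Dobrescu}, in which all quarks and leptons are composite.
There the number of families equals the number of $SO(10)$-singlet preons,
which for a preon group $SU(N)$ is $N-12$.

In this paper I leave the preon group and its representations unspecified and
ask how many families can result. I consider $\mathcal N=1$ supersymmetric
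theories with a simple gauge group $G$, free of anomalies, and a weakly gauged
$SU(5)$. Tree-level superpotentials are treated as perturbations, to be added
later. By {\bf preons} I mean the chiral superfields charged under $G$. By
{\bf bound states} I mean a minimal set of generators of the $G$-invariant
polynomials in the preons. I assume the following.
\begin{description}
\item{i)} The total Dynkin index $\mu$ of the preons obeys
\begin{equation}
\mu\le\mu_G+2 . \label{index}
\end{equation}
Here $\mu_G$ is the index of the adjoint, and the fundamentals of $SU(N)$ and
$Sp(2N)$ have index one.
\item{ii)} Every preon is a $1$, a $5$ or a $\bar 5$ of $SU(5)$, and there are
no elementary $10$'s. Thus no family is put in by hand.
\item{iii)} No bound state is a $15$ or a $\overline{15}$, which would contain
a color sextet.
\end{description}
Condition i) holds for all the theories in the classification of Cs\'aki,
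Schmaltz and Skiba~\cite{CSS} which confine without breaking chiral symmetry
(``s-confine''). It also holds for all theories obtained from these by
decoupling matter. The number of families $N_{\rm F}$ is the absolute value of
the number of composite $10$'s minus the number of $\overline{10}$'s.
Elementary $\bar 5$'s, whose net number is fixed by the $SU(5)$ anomaly,
complete the families. I call the theory {\bf chiral} if $G\times SU(5)$ allows
no preon mass term, as in Georgi's survival hypothesis~\cite{Georgi}.

My main result is that, under these conditions, {\bf a chiral theory has
$N_{\rm F}\le3$, and exactly one has $N_{\rm F}=3$}. The gauge theory which is
singled out appears in the list of Ref.~\cite{CSS}, and its confinement was
rederived from the basic $SU$ and $Sp$ dualities by Bajeot and
Benvenuti~\cite{BB}. I take its confinement and its spectrum from these papers.
To my knowledge, neither the bound nor the use of this theory as a theory of
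flavor has been given before.

I will first prove the bound. I will then compute the superpotential of the
three-family theory, discuss the mass matrices which follow from it, and end
with the special position of the top quark.

\section{Counting Families Dynamically}

I will prove somewhat more than was just stated. Up to complex conjugation of
either group, {\bf the only theories which obey i)--iii) and have
$N_{\rm F}\ge2$ are those of Table 1}. In the first line of the table the
tensor can be given a mass, so only the last two lines are chiral.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
$G$ & Preons under $G\times SU(5)$ & $N_{\rm F}$ & Chiral\\
\hline
$Sp(2N)$, $N\ge2$ & $(\wedge^2_0,1)+(2N,5)+(2N,1)$ & $N$ & no\\
$SU(7)$ & $2(21,1)+(\bar7,5)+(\bar7,1)$ & 2 & yes\\
$SU(6)$ & $2(15,1)+(\bar6,5)+(6,1)$ & 3 & yes\\
\hline
\end{tabular}
\end{center}
\caption{All theories with more than one composite family. $\wedge_0^2$ is the
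traceless antisymmetric tensor.}
\end{table}

The proof uses standard tables of indices and anomaly
coefficients~\cite{Slansky,CSS}, together with the lists of invariants in
Secs.~3.1 and 3.2 of Ref.~\cite{CSS}, which I quote where they are needed.
Removing preons creates no new generators. Indeed, averaging over the compact
group extends any invariant of the smaller theory to one of the larger.

If $N_{\rm F}\neq0$, some preon $\psi^i$ is a $5$ or a $\bar5$. Let $r$ be its
irreducible representation under $G$. If $r$ were real, the invariant
$\psi^i\cdot\psi^j$ would be symmetric in $i,j$. Since there are no linear
invariants it would be a bound state, contrary to iii). Hence $r$ is complex or
pseudoreal, and Eq.~(\ref{index}) requires
\begin{equation}
5\mu(r)\le\mu_G+2 . \label{five}
\end{equation}

This eliminates most groups. All representations of $G_2$, $F_4$, $E_8$,
$Spin(7)$, $Spin(8)$ and $Spin(9)$ are real. For $E_6$ and $E_7$ the left side
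of Eq.~(\ref{five}) is at least 30 and 60, while the right side is 26 and 38.
For $Spin(N)$ with $N\ge10$, a representation which is not real has at least
the index of the spinor, $2^{\lfloor(N-1)/2\rfloor-2}$. Five times this exceeds
$\mu_G+2=2N-2$.

There remain $Sp(2N)$, including $SU(2)$, and $SU(N)$ with $N\ge3$. For these
groups Eq.~(\ref{five}) allows only the fundamental and its conjugate, apart
from the real $6$ of $SU(4)$. To see this, note that the next smallest index is
$2N-2$ for $Sp(2N)$ with $N\geq2$, and $N-2$ for $SU(N)$ with $N\ge5$. It is 4
for $SU(2)$, 5 for $SU(3)$ and, setting the $6$ aside, 6 for $SU(4)$. So every
other preon is an $SU(5)$ singlet.

One small computation will be used twice. Suppose that the flavors of
fundamentals form the $SU(5)$ representation $R$, with $a$ copies of $5$, $b$
copies of $\bar5$, and singlets. Then $\wedge^2R$ contains $a(a+1)/2$ copies of
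$10$ and $a(a-1)/2$ copies of $15$, and similarly for the conjugates.
Therefore
\begin{equation}
\wedge^2R\ \hbox{has no $15$ or $\overline{15}$}\quad\Longrightarrow\quad
a,b\le1 , \label{wedge}
\end{equation}
and the net number of $10$'s in $\wedge^2R$ is then at most one.

Consider first $Sp(2N)$, for which $\mu_G=2N+2$. At least five fundamentals are
present, so the other preons have total index at most $2N-1$. This leaves three
cases.
\begin{description}
\item{a)} There are no other preons. The bound states are the mesons
$\wedge^2R$, and $N_{\rm F}\le1$ by Eq.~(\ref{wedge}).
\item{b)} There is one $\wedge^2_0$, of index $2N-2$. Then there are at most six
fundamentals, and exactly six by Witten's anomaly~\cite{Witten}. So $R=5+1$.
The bound states are ${\rm Tr}\,A^k$, $2\le k\le N$, and $QA^kQ$,
$0\le k\le N-1$. Each of the latter is a $10+5$. This is the first line of
Table 1.
\item{c)} $N=3$, and there is one three-index tensor $14'$, of index 5,
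together with five fundamentals. The symmetric square of the $14'$ contains the
adjoint, which is a symmetric tensor $S^{\alpha\beta}$. The quartic invariant
$S^{\alpha\beta}\psi^i_\alpha\psi^j_\beta$ is a $15$. It cannot be built from
smaller invariants, because the only quadratic ones are $\psi\psi$. This
violates iii).
\end{description}

Now consider $SU(N)$, for which $\mu_G=2N$. Let the preons other than
fundamentals and antifundamentals have total index $\tau$ and total anomaly
$\mathcal A$. By conjugation I may take $\mathcal A\ge0$. If there are $n$
fundamentals, there are $\bar n=n+\mathcal A$ antifundamentals, and so
$\bar n\ge5$. Eq.~(\ref{index}) reads $\tau+n+\bar n\le2N+2$. Using $n\ge0$ and
$\bar n\ge5$ in turn, one finds
\begin{equation}
\tau+\mathcal A\le2N+2,\qquad \tau-\mathcal A\le2N-8 , \label{squeeze}
\end{equation}
and hence $\tau\le2N-3$.

Up to conjugation, the only tensors with so small an index are the
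antisymmetric, with $(\tau,\mathcal A)=(N-2,N-4)$; the symmetric, with
$(N+2,N+4)$; and the three-index antisymmetric of $SU(6)$ or $SU(7)$, with
$(6,0)$ or $(10,2)$. There is room for at most two tensors, and for two only if
both are two-index antisymmetric. The symmetric tensor violates the first
inequality in Eq.~(\ref{squeeze}). The three-index tensors violate the second,
and so does an antisymmetric tensor taken together with its conjugate. Again
three cases remain.
\begin{description}
\item{a)} There is no tensor. This is supersymmetric QCD with at most $N+1$
flavors. The baryons, if there are any, are singlets or quintets. A $10$ among
the mesons comes from $5\otimes5=10+15$, and likewise for a $\overline{10}$. So
iii) gives $N_{\rm F}=0$.
\item{b)} There is one antisymmetric tensor $A$. Then $n\le4$, and the
fundamentals $Q$ are $SU(5)$ singlets. The bound states are $Q\bar Q$,
$A\bar Q^2$, $A^kQ^{N-2k}$ and, when $\bar n=N$, the singlet $\bar Q^N$. Only
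$A\bar Q^2\sim\wedge^2R$ can contain a $10$, and $N_{\rm F}\le1$ by
Eq.~(\ref{wedge}).
\item{c)} There are two antisymmetric tensors. Now Eq.~(\ref{squeeze}) reads
$4N-12\le2N+2$ and $4\le2N-8$, that is,
\begin{equation}
6\le N\le7 . \label{sixseven}
\end{equation}
For $N=7$ one must have $(n,\bar n)=(0,6)$. The bound states are two copies of
$A\bar Q^2\sim10+5$ and three of $A^4\bar Q\sim5+1$, so $N_{\rm F}=2$. For $N=6$
the conditions $n\le1$ and $\bar n=n+4\ge5$ give $(n,\bar n)=(1,5)$. The bound
states are listed in Table 2, and $N_{\rm F}=3$.
\end{description}
This completes the proof.

The mechanism is visible in Eq.~(\ref{sixseven}). In a chiral theory, anomaly
cancellation ties the size of the flavor group to the size of the preon group.
The need to accommodate $SU(5)$ then bounds $N$ from below, while confinement
bounds it from above. The series $Sp(2N)$ has no such anomaly, which is why
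its $N$ is free.

The hypotheses cannot simply be dropped. A product of $SU(2)$ groups gives one
family per factor. Without ii), $SU(9)$ with $(9,10)+10(\bar9,1)$ has
$N_{\rm F}=9$. Without iii), $SU(19)$ with an antisymmetric tensor and
$3(\overline{19},5)$ has six $10$'s, along with three $15$'s.

\section{Families from a Cubic Form}

Let me denote the preons of the $SU(6)$ theory by $A_a$ ($a=1,2$), $P$ and $Q$.
They are displayed, with their bound states, in Table 2. The $SU(5)$ anomaly
requires six elementary $\bar5$'s. The matter charged under $SU(5)$ is then
\begin{equation}
3\,(10+\bar5)+3\,(5+\bar5) ,
\end{equation}
with nothing beyond families and Higgs-like multiplets.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Field & $SU(6)$ & $SU(5)$ & $SU(2)$ & $q$\\
\hline
$A_a$ & $15$ & $1$ & $2$ & $1/3$\\
$P$ & $\bar6$ & $5$ & $1$ & $-2/3$\\
$Q$ & $6$ & $1$ & $1$ & $2/3$\\
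\hline
$T_a\sim AP^2$ & $1$ & $10$ & $2$ & $-1$\\
$T_3\sim A^4P^2$ & $1$ & $10$ & $1$ & $0$\\
$H\sim PQ$ & $1$ & $5$ & $1$ & $0$\\
$K_a\sim A^3PQ$ & $1$ & $5$ & $2$ & $1$\\
$\phi\sim A^3$ & $1$ & $1$ & $4$ & $1$\\
\hline
\end{tabular}
\end{center}
\caption{Preons and bound states of the three-family theory. The spectrum is
that of Ref.~\cite{CSS}, Sec.~3.1.9.}
\end{table}

The $SU(2)$ which rotates the two tensors combines with the charge $q$, which
has no $SU(6)$ anomaly, into a $U(2)$ family symmetry.\footnote{As a check on
Table 2, the preons and the bound states both give
${\rm Tr}\,q={\rm Tr}\,q^3=-6$, and the values $-4$ and $5$ for the $SU(5)^2q$
and $SU(2)^2q$ anomalies.} Two families form a doublet, while the third family
and $H$ are neutral. This is the assignment which is postulated in the $U(2)$
theories of flavor~\cite{U2}. Here, for the $10$'s, it is an output. The theory
also supplies a field $\phi$ with which to break the symmetry.

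To find the couplings I need precise definitions of the bound states. For
$x=(x_1,x_2)$ put $A(x)=x_aA_a$. Its Pfaffian is a cubic form,
\begin{equation}
{\rm Pf}\,A(x)=\phi_{abc}x_ax_bx_c
=\phi_0x_1^3+3\phi_1x_1^2x_2+3\phi_2x_1x_2^2+\phi_3x_2^3 .
\end{equation}
The matrix $B(x)=B_{ab}x_ax_b$ defined by $B(x)A(x)={\rm Pf}\,A(x)\cdot1$, with
$B_{ab}=B_{ba}$, is a quadratic polynomial in the $A_a$. With $\epsilon_{12}=1$,
let
\begin{equation}
\Omega_a=\tfrac23\,\epsilon_{bc}B_{ab}A_c ,
\end{equation}
and define
\begin{equation}
\begin{aligned}
T_a&=\epsilon_{ab}\,PA_bP, &\qquad T_3&=-\tfrac12\,\epsilon_{ab}\,PA_a\Omega_bP,\\
H&=QP, & K_a&=Q\,\Omega_aP .
\end{aligned} \label{defs}
\end{equation}
No product of smaller bound states has the quantum numbers of $T_3$ or $K_a$,
so these definitions are unique up to normalization. I also need the Hessian
$\Delta_{ab}=\epsilon_{cd}\epsilon_{ef}\phi_{ace}\phi_{bdf}$, with components
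\begin{equation}
\Delta_{11}=2(\phi_0\phi_2-\phi_1^2),\quad
\Delta_{12}=\phi_0\phi_3-\phi_1\phi_2,\quad
\Delta_{22}=2(\phi_1\phi_3-\phi_2^2).
\end{equation}

I will now show that, with a suitable normalization of the confinement scale
$\Lambda$, {\bf the exact superpotential is}
\begin{equation}
W=\frac1{\Lambda^{11}}\Big[\,T_3T_3H+2\,T_3T_aK_a
+T_aT_b\big(\epsilon_{cd}K_c\,\phi_{abd}-\Delta_{ab}H\big)\Big] . \label{W}
\end{equation}
In each term the two $10$'s and the $5$ are contracted with the $SU(5)$ epsilon
tensor. Ref.~\cite{CSS} lists these four structures without their coefficients.
My derivation breaks the group to a product of $SU(2)$'s, a limit which was
used in Ref.~\cite{CSSp} to check the $Sp(2N)$ theories.

Suppose that the cubic has three distinct roots. It is then a product
$\ell_1\ell_2\ell_3$ of linear forms $\ell_r=\alpha_rx_1+\beta_rx_2$, and it is
the Pfaffian of
\begin{equation}
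A(x)={\rm diag}\big(\ell_1(x)\,\sigma,\ \ell_2(x)\,\sigma,\ \ell_3(x)\,\sigma\big),
\qquad\sigma=i\sigma_2 . \label{block}
\end{equation}
This configuration is $D$-flat once the $\ell_r$ are scaled to equal length. The
brackets $[rs]=\alpha_r\beta_s-\beta_r\alpha_s$ do not vanish. The gauge group
therefore breaks to $SU(2)^3$, and 26 of the 30 components of $A$ are eaten.
The other four are the singlets $\phi$.

Each $SU(2)_r$ is left with six doublets, $P_r$ and $Q_r$. By Seiberg's
result~\cite{Seiberg} it confines into unconstrained mesons
$t_r=P_r\sigma P_r\sim10$ and $h_r=Q_rP_r\sim5$, with a nonzero superpotential
proportional to $t_rt_rh_r$.

The global symmetries force $\Lambda^{11}W$ to be a polynomial of degrees 8, 5
and 1 in $A$, $P$ and $Q$~\cite{CSS}. Hence $W$ is unchanged under $A\to\xi A$,
$\Lambda^{11}\to\xi^8\Lambda^{11}$, at fixed $t_r$ and $h_r$. As $\xi\to\infty$
the breaking occurs at weak coupling, and the three $SU(2)$ theories decouple
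from one another. It follows that, exactly,
\begin{equation}
W=\Lambda^{-11}\sum_rC_r\,t_rt_rh_r ,
\end{equation}
where each $C_r$ is a polynomial of degree 8 in the $\ell$'s.

The $C_r$ are fixed by symmetry. The complexified gauge transformation
${\rm diag}(s_1,s_2,s_3)\otimes1_2$, with $s_1s_2s_3=1$, sends
$\ell_r\to s_r^2\ell_r$ and $t_r\to s_r^{-2}t_r$, and leaves $h_r$ alone. So
$C_1$ has degrees $(4,2,2)$ in $(\ell_1,\ell_2,\ell_3)$. It is also invariant
under the family $SU(2)$, and is therefore a polynomial in the brackets. The
only possibility is a multiple of $[12]^2[13]^2$. Permutations of the blocks are
gauge transformations, so the multiple is the same for all $r$, and I absorb it
in $\Lambda$. With $(r,s,u)$ a permutation of $(1,2,3)$,
\begin{equation}
W=\Lambda^{-11}\sum_r(D_rt_r)(D_rt_r)\,h_r,\qquad D_r=[rs][ru] . \label{Wr}
\end{equation}

It remains to express this in the variables of Eq.~(\ref{defs}). On block $r$
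one has $B(x)=\ell_s\ell_u\sigma^{-1}$. Thus $\Omega_a$ acts there as the number
\begin{equation}
\omega^{(r)}_a=-\tfrac13\big([rs]\,\ell_{ua}+[ru]\,\ell_{sa}\big) , \label{omega}
\end{equation}
where $\ell_{r1}=\alpha_r$ and $\ell_{r2}=\beta_r$. Contracting with $\ell_w$,
for $w=r,s,u$ in turn, gives
\begin{equation}
\epsilon_{ab}\,\ell_{wa}\,\omega_b^{(r)}=D_w\big(\tfrac13-\delta_{wr}\big) .
\label{contract}
\end{equation}
The bound states are therefore
\begin{equation}
T_a=\sum_r\epsilon_{ab}\ell_{rb}\,t_r,\quad T_3=\tfrac13\sum_rD_rt_r,\quad
H=\sum_rh_r,\quad K_a=\sum_r\omega_a^{(r)}h_r , \label{map}
\end{equation}
and Eq.~(\ref{contract}) inverts the first two of these relations:
\begin{equation}
D_rt_r=T_3+T_a\,\omega_a^{(r)} . \label{invert}
\end{equation}

To square Eq.~(\ref{invert}) I need the products of the $\omega$'s. Fix $r$, and
put $U=\beta_r\alpha_s\alpha_u$ and $V=\alpha_r\beta_s\beta_u$. Since $3\phi_1$
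is the sum of the three monomials like $U$, and $3\phi_2$ is the sum of the
three like $V$, Eq.~(\ref{omega}) says that $\omega_1=U-\phi_1$ and
$\omega_2=\phi_2-V$. Direct multiplication gives
\begin{equation}
UV=\phi_0\phi_3,\quad U(3\phi_1-U)=\phi_0(3\phi_2-V),\quad
V(3\phi_2-V)=\phi_3(3\phi_1-U).
\end{equation}
In terms of the $\omega$'s these read
\begin{equation}
\begin{aligned}
\omega_1^2&=\phi_1\omega_1-\phi_0\omega_2-\Delta_{11},\\
\omega_1\omega_2&=\phi_2\omega_1-\phi_1\omega_2-\Delta_{12},\\
\omega_2^2&=\phi_3\omega_1-\phi_2\omega_2-\Delta_{22} .
\end{aligned} \label{algebra}
\end{equation}
Inserting Eqs.~(\ref{invert}) and (\ref{algebra}) in Eq.~(\ref{Wr}), and summing
over $r$ with Eq.~(\ref{map}), gives Eq.~(\ref{W}).

By Eq.~(\ref{invert}), the $3\times3$ matrix with rows
$(\omega_1^{(r)},\omega_2^{(r)},1)$ is invertible. So Eq.~(\ref{map}) is an
invertible change of variables, and Eq.~(\ref{W}) has been established wherever
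the roots are distinct. Because $W$ is a polynomial, it holds everywhere,
including the origin.

There is an independent check. Setting $\ell_r=x_1+z_rx_2$ gives $A_1$ an
expectation value which breaks $SU(6)$ to $Sp(6)$. This leaves precisely the
$Sp(6)$ theory of Refs.~\cite{CK,CSSp}. Let the $z_r$ be the roots of
$g(z)=z^3+pz+p'$. Combine $t_r$ and $h_r$ into an antisymmetric $6\times6$ matrix
$m_r$, and put $M_k=\sum_rz_r^km_r$. Then $D_r=g'(z_r)$ and
$D_rm_r=M_0z_r^2+M_1z_r+M_2+pM_0$. The sums $\sum_rz_r^k/g'(z_r)$ for
$k=0,\dots,6$ are $0,0,1,0,-p,-p',p^2$. Hence Eq.~(\ref{Wr}) is proportional to
\begin{equation}
\sum_rD_r^2\,m_r^3=p^2M_0^3-3p'M_0^2M_1+3pM_0^2M_2+3M_0M_2^2+3M_1^2M_2 ,
\end{equation}
with the indices contracted by the $SU(6)$ epsilon tensor. This is twelve times
the polynomial in Eq.~(6) of Ref.~\cite{CSSp}, whose singlets
${\rm Tr}A^2/8$ and ${\rm Tr}A^3/12$ equal $-p/2$ and $-p'/2$. All five
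coefficients agree, and so does the absence of a term $pM_0M_1^2$. One also sees
that the $Sp(6)$ theory, which had to be chosen in Ref.~\cite{KLS}, is a Higgs
phase of the unique chiral theory with three families.

Eq.~(\ref{algebra}) is familiar in number theory. It is the multiplication table
of the cubic algebra which Delone and Faddeev attach to a binary cubic
form~\cite{DF}. Its connection with pairs of antisymmetric $6\times6$ matrices
occurs in the work of Bhargava~\cite{Bhargava}. In the present setting the three
families correspond to the basis $(\omega_1,\omega_2,1)$ of this algebra, and
{\bf the third family is the unit element}.

\section{Reaching the Mass Spectrum}

Suppose that $\phi$ has an expectation value, and that the light doublet $H_u$
lies along $(K_1,K_2,H)\propto(\kappa_1,\kappa_2,1)$. Up to an overall factor
and the normalization of the fields, Eq.~(\ref{W}) gives the up-quark Yukawa
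matrix
\begin{equation}
Y_u=\begin{pmatrix}
\phi_1\kappa_1-\phi_0\kappa_2-\Delta_{11}&\phi_2\kappa_1-\phi_1\kappa_2-\Delta_{12}&\kappa_1\\
\phi_2\kappa_1-\phi_1\kappa_2-\Delta_{12}&\phi_3\kappa_1-\phi_2\kappa_2-\Delta_{22}&\kappa_2\\
\kappa_1&\kappa_2&1
\end{pmatrix}. \label{Yu}
\end{equation}
It contains no adjustable couplings, only expectation values and the direction
of the Higgs.

For $\kappa_a=0$ and $\phi\ne0$, {\bf the number of massive up-type quarks equals
the number of distinct roots of the cubic}. Indeed, the rank of $Y_u$ is then
$1+{\rm rank}\,\Delta$. By a linear change of $x$ it suffices to look at $x_1^3$,
$x_1^2x_2$ and $x_1^3+x_2^3$, for which $\Delta$ has rank 0, 1 and 2. A hierarchy
thus corresponds to roots which nearly coincide. For instance,
$\phi_1=\phi_3=0$ gives
\begin{equation}
Y_u={\rm diag}\,(-2\phi_0\phi_2,\ 2\phi_2^2,\ 1) .
\end{equation}
For small $\phi$ the $SU(2)$ gives $T_1$ and $T_2$ the same normalization, so in
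this case $m_u/m_c=|\phi_0/\phi_2|$.

To fix the expectation values, and to give masses to the down quarks and
leptons, one must add a tree-level superpotential. I will describe one simple
choice, following Froggatt and Nielsen~\cite{FN}. Unlike the results above, the
rest of this section gives only orders of magnitude.

Take the subgroup $U(1)_{\rm F}\subset U(2)$ under which $(A_1,A_2,P,Q)$ have
charges $(\frac43,\frac13,-\frac53,\frac53)$. The bound states then have the
charges
\begin{equation}
(T_1,T_2,T_3):(-3,-2,0),\qquad(K_1,K_2,H):(3,2,0),\qquad\phi_k:4-k .
\end{equation}
Let it be broken by one small parameter $\lambda$ of charge $+1$. The six
elementary $\bar5$'s are three neutral matter fields $\bar F_j$, a neutral
$\bar H$, and $\bar K_1,\bar K_2$ with charges $-3,-2$. I add the usual adjoint
$\Sigma$ and four singlets $Z_k$ of charge $k-4$. The transformation $P\to iP$,
$Q\to-iQ$, $\bar F_j\to-\bar F_j$ has no $SU(6)$ anomaly and acts on the light
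fields as matter parity.\footnote{A similar $Z_4$ was considered in
Ref.~\cite{Haba}.}

Allow all operators consistent with these symmetries, suppressed by a scale $M$
somewhat above $\Lambda$. In units $M=1$, and omitting coefficients of order
one, the relevant terms are
\begin{equation}
\begin{aligned}
W_{\rm tree}={}&\bar K_1(K_1+\lambda K_2+\lambda^3H)+\bar K_2(K_2+\lambda^2H)
+\bar H(\mu_H+\Sigma)H\\
&+\sum_kZ_k(\phi_k-\lambda^{4-k}+\cdots)
+(\lambda^3T_1+\lambda^2T_2+T_3)\,\bar F_j\bar H+W(\Sigma) .
\end{aligned}
\end{equation}
By the charges, the equation of motion of $Z_k$ is linear in $\phi_k$ and
otherwise involves only the $\phi_l$ with $l>k$. Solving these equations in turn
gives $\phi_k\sim\lambda^{4-k}$. The other $F$-terms vanish when the $Z_k$, the
quintets and the $10$'s vanish and $\Sigma$ is at its usual minimum. This is so
because no invariant term can be made from $\phi$, $\lambda$ and $\Sigma$ alone
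which contains $\phi$.

In this vacuum the $Z_k$ pair off with the $\phi_k$, and the mass matrix of the
quintets is triangular. With the customary tuning of $\mu_H$, a single pair of
doublets stays light. It has $H_d\subset\bar H$ and
$(\kappa_1,\kappa_2)\sim(\lambda^3,\lambda^2)$. The light spectrum is therefore
that of the minimal supersymmetric Standard Model.

A bound state of $d$ preons is $\Lambda^{d-1}$ times a canonical field, up to a
factor which I assume to be of order one. With $\delta=\Lambda/M$,
Eq.~(\ref{Yu}) and $W_{\rm tree}$ give
\begin{equation}
(Y_u)_{ij}\sim\varepsilon_i\varepsilon_j,\qquad
(Y_d)_{ij}\sim(Y_e)_{ji}\sim\delta^5\varepsilon_i,\qquad
\varepsilon_i=\Big(\frac{\lambda^3}{\delta^3},\frac{\lambda^2}{\delta^3},1\Big).
\label{texture}
\end{equation}
Tree-level contributions to $Y_u$ are smaller by $\delta^{11}$, and the
expansion about the symmetric point requires $\lambda<\delta^3$. The mixing
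angles are $V_{ij}\sim\varepsilon_i/\varepsilon_j$ for $i<j$. The pattern
(\ref{texture}) is the known one in which the hierarchy resides in the $10$'s,
and which allows large lepton mixing~\cite{BaBarr,Haba}. Table 3 shows that the
quark ratios and mixings come out right to within a factor of about five. The
estimate of $m_e/m_\tau$ is too large by an order of magnitude.

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
&$m_u/m_t$&$m_c/m_t$&$m_d/m_b$&$m_s/m_b$&$V_{us}$&$V_{cb}$&$V_{ub}$\\
\hline
Estimate&$2\cdot10^{-5}$&0.002&0.005&0.05&0.1&0.05&0.005\\
Data&$6\cdot10^{-6}$&0.003&0.001&0.02&0.22&0.04&0.004\\
\hline
\end{tabular}
\end{center}
\caption{Eq.~(\ref{texture}) for $\lambda=0.1$ and $\delta=0.6$, compared with
rounded values near the unification scale.}
\end{table}

The simplest model reviewed in Ref.~\cite{Peccei} had proportional up and down
matrices, and a tau heavier than the top. Neither problem arises here. The up
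matrix comes from the strong dynamics and the down matrix does not, so there is
quark mixing. The bottom and tau couplings carry the factor $\delta^5$ because
$T_3$ contains six preons.

\section{The Role of the Top}

If the $U(2)$ is unbroken and the $K_a$ are paired with an elementary doublet,
Eq.~(\ref{W}) leaves the single coupling $T_3T_3H$. Exactly one up-type quark can
then be massive, and its coupling contains no small parameter. As in Strassler's
model~\cite{Strassler}, one expects this coupling to be large at
$\Lambda$~\cite{Luty}. That is the initial condition needed for the infrared
fixed point emphasized in Ref.~\cite{Peccei}.

The size of the coupling depends on the K\"ahler potential and cannot be
computed. One relation, however, is free of this uncertainty. In terms of
canonical fields, let the four terms of Eq.~(\ref{W}) be multiplied by $g_1$,
$g_2$, $g_3/\Lambda$ and $g_4/\Lambda^2$. If $z$ denotes the normalization
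factor of each multiplet, then
\begin{equation}
g_1=z_{T_3}^2z_H,\quad g_2=z_{T_3}z_Tz_K,\quad g_3=z_T^2z_Kz_\phi,\quad
g_4=z_T^2z_Hz_\phi^2 .
\end{equation}
The unknown factors cancel in
\begin{equation}
g_1\,g_3^2=g_2^2\,g_4 . \label{relation}
\end{equation}
By the nonrenormalization theorem this holds at all scales below $\Lambda$ at
which the $U(2)$ is unbroken. It is not implied by the $U(2)$, which would allow
four independent couplings. It reflects the associativity of the algebra
(\ref{algebra}).

The top also decides between the two chiral entries of Table 1. The
superpotential of the $SU(7)$ theory is
$(A\bar Q^2)^2(A^4\bar Q)^2/\Lambda^{13}$~\cite{CSS}. It is quartic in the bound
states, so it gives no Yukawa coupling at the symmetric point. Thus, under
conditions i)--iii), {\bf a chiral theory which replicates families at all, and
which generates a cubic top coupling, has exactly three families}. The observed
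number has not been used anywhere in reaching this conclusion.

\section{Concluding Remarks}

Within the class defined by i)--iii), chirality and confinement limit the number
of families to three. The one theory which reaches the limit has a single preon
group and no exotic charges. It brings with it a $U(2)$ family symmetry, a field
which can break that symmetry, an up-type Higgs and a top coupling. The bound is
a matter of group theory. The superpotential (\ref{W}) and the relation
(\ref{relation}) rest, in addition, on the established results for confinement
in supersymmetric theories which I have cited.

Much of the flavor problem is left over. Only the $10$'s and the up-type Higgs
are composite, whereas in Refs.~\cite{KLS,Dobrescu} all quarks and leptons are.
The bound does not cover product groups, or theories which confine only because
of a tree-level superpotential. The charges and the two small parameters of
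Section 4 were chosen to resemble the data. I have not addressed supersymmetry
breaking, a natural doublet-triplet splitting, or the suppression of proton
decay. Since the mass hierarchy is governed by the roots of a single cubic, the
natural next step is to look for dynamics which makes these roots nearly
coincide.

\end{document}
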